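\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Product formulas, viscosity solutions and Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of convergence of operator splitting for viscosity
solutions of Hamilton--Jacobi equations. The classical bound, due to
Souganidis, is the square root of the time step. We show that the exponent
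$1/2$ is optimal for Lipschitz Hamiltonians, and that the optimal exponent is
$1$ as soon as the summands are differences of convex functions of the
momentum, in particular when they are smooth. For smooth convex Hamiltonians
every order can be reached, in the uniform norm and in the presence of shocks.
The schemes which achieve this are symplectic integrators satisfying a
condition on their partial sums, and their error is bounded by iterated
Poisson brackets.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Consider the Hamilton--Jacobi equation
\begin{equation}\label{eq-HJ}
u_t+H(x,Du)=0,\qquad u(0,\cdot)=u_0,\qquad H=H_1+\dots+H_r,
\end{equation}
on the torus $\T^d=\R^d/\Z^d$. A \emph{product formula}, or \emph{splitting
scheme}, approximates its solution by solving the equations with Hamiltonians
$H_1,\dots,H_r$ in turn, each for a time proportional to a small step $\tau$.

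For smooth solutions the error can be read off from the Hamiltonian flows: it
is of order $\tau$ for the Lie formula, of order $\tau^2$ for the Strang
formula, and so on. Viscosity solutions, however, develop corners, and their
evolution is irreversible. The general estimate for them is that of Souganidis
\cite{So1}, who proved in 1985 that the error of the Lie formula is
$O(\sqrt\tau)$. Order one is known in two special situations. Jakobsen,
Karlsen and Risebro \cite{JKR} proved it when the term which is split off is a
source term, not depending on $Du$. For Hamiltonians which do not depend on
$x$ and are differences of convex functions, it follows from the pathwise
estimates of Lions and Souganidis \cite{LS,So2}. To our knowledge, the
following problem has otherwise remained open.

\begin{problem}\label{prob-main}
What is the true order of convergence of product formulas for viscosity
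solutions? Is the exponent $1/2$ optimal, and can schemes of higher order
retain their order after shocks have formed?
\end{problem}

We solve it below. The answer depends on the regularity of the Hamiltonians
and on their convexity. In the convex case it also depends on a feature of the
scheme which smooth solutions do not detect.

\subsection{Viscosity semigroups and splitting schemes}

Throughout the paper $r\ge2$, the initial datum $u_0$ is Lipschitz, and the
Hamiltonians $H_i\colon\T^d\times\R^d\to\R$ are locally Lipschitz and satisfy
\begin{equation}\label{eq-L}
|H_i(x,p)-H_i(y,p)|\le\Lambda(1+|p|)\,|x-y|.
\end{equation}
Functions on $\T^d$ are identified with periodic functions on $\R^d$. We write
$\|\cdot\|$ for the uniform norm and put $D_R=\T^d\times\{|p|\le R\}$.

For a Hamiltonian $F$ of this kind and $t\ge0$, let $S_F^tw$ be the viscosity
solution at time $t$ of $u_t+F(x,Du)=0$ with datum $w$. For $t<0$ put
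$S_F^t=S_{-F}^{|t|}$. Note that $S_F^{-t}$ is in general not inverse to
$S_F^t$. These operators preserve order and commute with the addition of
constants, so they do not expand uniform distances. They also satisfy
$1+\Lip S^t_Fw\le e^{\Lambda|t|}(1+\Lip w)$. We refer to \cite{CL1,So1,CS} for
the standard facts on viscosity solutions used in the paper.

\begin{defn}
A \emph{scheme} is a sequence of \emph{steps} $(i_1,a_1),\dots,(i_m,a_m)$,
with $i_j\in\{1,\dots,r\}$ and $a_j\in\R\setminus\{0\}$, such that
$\sum_{j:\,i_j=i}a_j=1$ for every $i$. It defines the operator
\[
\Psi_\tau=S_{H_{i_m}}^{a_m\tau}\circ\dots\circ S_{H_{i_1}}^{a_1\tau}.
\]
Its \emph{error} up to time $T$ is
\[
E(\tau)=\max_{0\le n\tau\le T}\|\Psi_\tau^nu_0-S_H^{n\tau}u_0\|.
\]
\end{defn}

Consecutive steps may have the same index. The Lie scheme is
$(1,1),\dots,(r,1)$, and the Strang scheme is
$(1,\frac12),\dots,(r,\frac12),(r,\frac12),\dots,(1,\frac12)$.

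To a scheme we attach its \emph{clocks} $c_1,\dots,c_r\colon[0,1]\to\R$. The
function $c_i$ is continuous, vanishes at $0$, and on the interval
$[\frac{j-1}m,\frac jm]$ has slope $ma_j$ if $i_j=i$ and slope $0$ otherwise.
Thus $c_i$ records how far the $i$-th equation has been advanced, and
$c_i(1)=1$. Extend the clocks by $c_i(s+1)=c_i(s)+1$ and set
\begin{equation}\label{eq-K}
K(s,x,p)=\sum_i\dot c_i(s)H_i(x,p).
\end{equation}
Then $\Psi_\tau^nu_0=u^\tau(n\tau,\cdot)$, where $u^\tau$ is obtained by
solving
\begin{equation}\label{eq-utau}
u^\tau_t+K(t/\tau,x,Du^\tau)=0,\qquad u^\tau(0,\cdot)=u_0,
\end{equation}
successively on the intervals where $K$ does not depend on time.

\subsection{The optimal order without convexity}

We say that the summands are \emph{differences of convex functions} if for
every $R$ there is a Lipschitz function $\Gamma$ on $D_R$ such that all the
functions $\Gamma\pm H_i$ are convex in $p$.

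\begin{exam}
This holds if the $H_i$ are of class $C^2$: take $\Gamma=C|p|^2$. It holds,
with no smoothness assumption, if each $H_i$ is either convex or concave in
$p$: take $\Gamma=\sum\pm H_i$. It also holds for the Hamiltonians
$H_i=b_i(x)|p|$ of front propagation, where the Lipschitz speeds $b_i$ may
change sign.
\end{exam}

For $1<\alpha<2$ we say that $H_i$ is \emph{of class $C^\alpha$ in $p$} if
$D_pH_i$ is H\"older continuous in $p$ with exponent $\alpha-1$, uniformly on
each $D_R$. For $\alpha=1$ we require nothing beyond our standing assumptions.

\begin{thm}\label{thm-upper}
Fix a scheme, a Lipschitz datum $u_0$ and $T>0$, and let $0<\tau\le1$.
\begin{enumerate}
\item[(i)] If the summands are differences of convex functions, then
$E(\tau)\le C\tau$.
\item[(ii)] If the summands are of class $C^\alpha$ in $p$, where
$1\le\alpha<2$, then $E(\tau)\le C\tau^{\alpha/2}$.
\end{enumerate}
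The constant $C$ does not depend on $\tau$.
\end{thm}

The case $\alpha=1$ is the classical estimate. None of the exponents can be
increased.

\begin{thm}\label{thm-lower}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] For every scheme there are smooth Hamiltonians, a Lipschitz datum
and $T,c>0$ such that $E(\tau)\ge c\tau$ for all $\tau=T/n$, $n\ge1$.
\item[(ii)] For every $1\le\alpha<2$ there are Hamiltonians $H_1,H_2$ of class
$C^\alpha$ in $p$, a Lipschitz datum and $T>0$ such that the error of the Lie
scheme satisfies
\[
E(\tau)\ge\frac{\tau^{\alpha/2}}{\log(1/\tau)}
\]
along a sequence $\tau\to0$.
\end{enumerate}
\end{thm}

\subsection{Convex Hamiltonians and higher Poisson brackets}

For smooth Hamiltonians, let $\phi_F^t$ denote the flow of $\dot x=D_pF$,
$\dot p=-D_xF$, and put
\[
\varphi_\tau=\phi_{H_{i_m}}^{a_m\tau}\circ\dots\circ\phi_{H_{i_1}}^{a_1\tau}.
\]
A scheme is a \emph{symplectic integrator of order $N$} if
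$\varphi_\tau=\phi_H^\tau+O(\tau^{N+1})$, locally uniformly, for all smooth
$H_1,\dots,H_r$. For $N\ge3$ some of the $a_j$ must be negative
\cite{Sheng}. A negative step rounds off the corners of a solution, so one
might expect it to destroy the order. The next condition prevents this.

\begin{defn}\label{def-confined}
A scheme is \emph{confined} if all its clocks take values in the open interval
$(0,1)$ on every closed interval $[\frac{j-1}m,\frac jm]$ with $a_j<0$.
\end{defn}

The Lie and Strang schemes are confined, and we check in
Section~\ref{sec-int} that confined integrators of all orders exist. Put
\[
Q_{N+1}(R)=\max_{l_0,\dots,l_N}\ \max_{D_R}\
\bigl|\{\dots\{\{H_{l_0},H_{l_1}\},H_{l_2}\},\dots,H_{l_N}\}\bigr|,
\]
where $\{\cdot,\cdot\}$ is the Poisson bracket.

\begin{thm}\label{thm-convex}
Suppose that the $H_i$ are smooth and convex in $p$, and that $D_p^2H$ is
positive definite. Fix a confined symplectic integrator of order $N$. For
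every $R$ there is $\tau_0>0$ such that
\begin{equation}\label{eq-local}
\|\Psi_\tau w-S_H^\tau w\|\le\kappa\,Q_{N+1}(R+2)\,\tau^{N+1}
\end{equation}
for all $0<\tau\le\tau_0$ and all $R$-Lipschitz functions $w$. The constant
$\kappa$ depends only on the scheme. In particular $E(\tau)=O(\tau^N)$ for
every Lipschitz datum and every $T$.
\end{thm}

The last assertion follows from \eqref{eq-local} by telescoping. Indeed,
$\Psi_\tau$ does not expand distances, so
\begin{equation}\label{eq-tele}
\|\Psi_\tau^nu_0-S_H^{n\tau}u_0\|\le
\sum_{k=0}^{n-1}\|\Psi_\tau w_k-S_H^\tau w_k\|,\qquad w_k=S_H^{k\tau}u_0.
\end{equation}
The individual summands need not be strictly convex. The theorem therefore
covers splitting into kinetic and potential energy, as well as splitting by
coordinate directions.

A condition on the clocks is necessary.

\begin{prop}\label{prop-overshoot}
Suppose that some clock of a scheme takes a value outside $[0,1]$ on the
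interval $[0,1]$. Then the conclusion of Theorem~\ref{thm-lower}(i) holds with
Hamiltonians which satisfy the assumptions of Theorem~\ref{thm-convex}.
\end{prop}

\begin{exam}
Yoshida's fourth order integrator \cite{Yoshida} begins with a Strang block of
length $(2-2^{1/3})^{-1}>1$. For viscosity solutions its order in the uniform
norm is therefore exactly one, even for convex Hamiltonians. Suzuki's fourth
order integrator \cite{Suzuki} is confined and keeps order four.
\end{exam}

\subsection{Application to the ergodic constant}

If $H$ is coercive in $p$, then $S_H^tu_0$ is Lipschitz uniformly in $t\ge0$,
and $S_H^tu_0+\lambda t$ is bounded for a unique constant $\lambda$
\cite{LPV}. This is the value at the origin of the effective Hamiltonian.
Inequalities \eqref{eq-local} and \eqref{eq-tele} now hold with the same $R$
for all $n$, and we obtain the following.

\begin{cor}
Under the assumptions of Theorem~\ref{thm-convex}, suppose also that $H$ is
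coercive. Then, for all sufficiently small $\tau$,
\[
\limsup_{n\to\infty}\Bigl\|\frac{\Psi_\tau^nu_0}{n\tau}+\lambda\Bigr\|
\le C\tau^N.
\]
\end{cor}

\subsection{Discussion and open problems}

Equation \eqref{eq-utau} is driven by a path which stays within $O(\tau)$ of a
straight line. This places it within the pathwise theory of Lions and
Souganidis \cite{LS,So2}, from which we borrow two ideas. The first is to
double the variables with a test function given by a Legendre transform. For
Hamiltonians independent of $x$ this yields their Lipschitz estimate, and
intermediate regularity is studied by interpolation in \cite{LSS}. What we add
in Theorem~\ref{thm-upper} is the dependence on $x$: with a suitable test
function it costs only $O(\tau)$ per unit time. The second idea is to
construct examples by iterating Hopf's formula.

Theorem~\ref{thm-convex} rests on a different fact. In spite of the negative
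steps, $\Psi_\tau$ is \emph{exactly} the Lax--Oleinik operator associated with
the generating function of $\varphi_\tau$ (Proposition~\ref{prop-formula}).
For a single convex Hamiltonian, cancellations between forward and backward
steps are known, see \cite{GGLS}. Here they take place between different
Hamiltonians which do not commute. The relation between the order of an
integrator and the accuracy of its generating function is familiar from the
theory of variational integrators \cite{MW}. The bound by iterated Poisson
brackets comes from a remainder estimate of Entov, Polterovich and Rosen
\cite{EPR}. When the $H_i$ Poisson commute, \eqref{eq-local} says that the
scheme is exact, in agreement with the theorem of Barles and Tourin \cite{BT}.

Two cases lie between our results.

\begin{problem}
Suppose that the clocks of an integrator stay in $[0,1]$, but one of them
equals $0$ or $1$ during a negative step. What is its order for convex
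Hamiltonians?
\end{problem}

\begin{problem}
For which non-convex Hamiltonians, if any, does the Strang scheme have order
two in the uniform norm for all smooth data after the formation of shocks?
\end{problem}

\subsection{Confined integrators}\label{sec-int}

Let $\Sigma_2$ be the Strang scheme. For even $N$, define $\Sigma_{N+2}$ by
concatenating five copies of $\Sigma_N$ with their coefficients multiplied by
\[
\theta,\quad\theta,\quad1-4\theta,\quad\theta,\quad\theta,
\qquad\text{where}\quad\theta=\bigl(4-4^{1/(N+1)}\bigr)^{-1}.
\]
Suzuki \cite{Suzuki} proved that $\Sigma_N$ has order $N$.

We claim that every $\Sigma_N$ is confined. Assume this for $\Sigma_N$. Its
clocks then stay in $[0,1]$, since they can decrease only during negative
steps. In the five blocks of $\Sigma_{N+2}$ the clocks therefore range over
\[
[0,\theta],\quad[\theta,2\theta],\quad[1-2\theta,2\theta],\quad
[1-2\theta,1-\theta],\quad[1-\theta,1].
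\]
As $1/3<\theta<1/2$, the three middle intervals lie in $(0,1)$. A negative
step in the first or last block comes from a negative step of $\Sigma_N$.
During such a step the clocks lie in $(0,\theta)$ or in $(1-\theta,1)$,
respectively. The claim follows by induction.

\section{Proofs of the main theorems}

\subsection{Doubling the variables}

Let $u(t,\cdot)=S_H^tu_0$ and let $u^\tau$ be given by \eqref{eq-utau}. There
is $R$, independent of $\tau\le1$, such that both functions are $R$-Lipschitz
in $x$ for $0\le t\le T$.

\begin{prop}\label{prop-doubling}
Let $\hat H_1,\dots,\hat H_r,\Gamma$ be smooth functions on $D_{R+1}$ such that
all $\Gamma\pm\hat H_i$ are convex in $p$. Put
\[
\delta=\max_i\|H_i-\hat H_i\|,\qquad
B=1+\|\Gamma\|_{C^1}+\sum_i\|\hat H_i\|_{C^1},
\]
with norms taken on $D_{R+1}$. Then $|u^\tau-u|\le C(\delta+B\tau)$ for
$0\le t\le T$. The constant $C$ depends only on the scheme, on $T$ and $R$,
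and on the Lipschitz constants of the $H_i$ on $D_R$.
\end{prop}

\begin{proof}
The functions $b_i(s)=c_i(s)-s$ are periodic. Let
$\beta=\max_s\sum_i|b_i(s)|$ and set
\[
W(s,y,p)=\tfrac12|p|^2+\beta\,\Gamma(y,p)+\sum_ib_i(s)\hat H_i(y,p).
\]
The last two terms together form a nonnegative combination of $\Gamma$ and the
functions $\Gamma\pm\hat H_i$. Hence $W$ is strictly convex in $p$. Moreover
$|W|$, $|D_yW|$ and $|D_pW|$ are at most $CB$, and
\[
\partial_sW=\hat K-\hat H,
\]
where $\hat H=\sum\hat H_i$ and $\hat K$ is formed from the $\hat H_i$ as in
\eqref{eq-K}. For $x,y\in\R^d$ define
\[
\Phi(t,x,y)=\max_{|p|\le R+1}\bigl[p\cdot(x-y)-\tau W(t/\tau,y,p)\bigr].
\]
The maximizer $p$ is unique. So $\Phi$ is of class $C^1$ on each time interval
where $K(t/\tau,\cdot,\cdot)$ does not depend on $t$, and
\[
\Phi_t=-(\hat K-\hat H)(t/\tau,y,p),\qquad D_x\Phi=p,\qquad
-D_y\Phi=q:=p+\tau D_yW.
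\]
Also $|\Phi-(R+1)|x-y||\le CB\tau$. By periodicity the maximum
\[
M(t)=\max_{x,y}\bigl[u^\tau(t,x)-u(t,y)-\Phi(t,x,y)\bigr]
\]
is attained. It is continuous in $t$ and satisfies
\begin{equation}\label{eq-ends}
M(0)\le CB\tau,\qquad u^\tau(t,x)-u(t,x)\le M(t)+CB\tau.
\end{equation}

At a point where this maximum is attained, $p$ is a supergradient of
$u^\tau(t,\cdot)$ and $q$ is a subgradient of $u(t,\cdot)$. Hence
$|p|,|q|\le R$. In particular $p$ is an interior maximizer in the definition
of $\Phi$, and $x-y=\tau D_pW$. Thus
\begin{equation}\label{eq-close}
|x-y|+|q-p|\le CB\tau.
\end{equation}

By the doubling lemma \cite{CL2}, on each of the time intervals above the
function $z=u^\tau(t,x)-u(t,y)$ is a viscosity subsolution of
\[
z_t+K(t/\tau,x,D_xz)-H(y,-D_yz)\le0.
\]
Suppose that a $C^1$ function $\zeta(t)$ touches $M$ from above at an interior
time of such an interval. Testing $z$ with $\zeta+\Phi$ and using
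\eqref{eq-close}, we get
\begin{align*}
\zeta'(t)&\le\bigl[\hat K(t/\tau,y,p)-K(t/\tau,x,p)\bigr]
+\bigl[H(y,q)-\hat H(y,p)\bigr]\\
&\le C(\delta+B\tau).
\end{align*}
It follows that $M(t)\le M(0)+C(\delta+B\tau)t$. Together with
\eqref{eq-ends}, this is the required upper bound for $u^\tau-u$.

The lower bound follows by applying the same argument to $-u^\tau$ and $-u$.
These solve the corresponding equations with Hamiltonians $-H_i(x,-p)$, for
which we use $-\hat H_i(x,-p)$ and $\Gamma(x,-p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
(i) Take $\Gamma$ on $D_{R+2}$ as in the definition, and mollify $\Gamma$ and
the $H_i$ with the same nonnegative kernel. This preserves the convexity of
$\Gamma\pm H_i$ on $D_{R+1}$. As the scale of the kernel tends to zero, $B$
stays bounded and $\delta\to0$. Proposition~\ref{prop-doubling} gives
$E(\tau)\le C\tau$.

(ii) Mollify $H_i$ with an even kernel, at scale $\eps\le1$ in $p$ and at
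scale $\eps^2$ in $x$. The resulting functions $\hat H_i$ have bounded $C^1$
norms and satisfy
\[
\|H_i-\hat H_i\|\le C\eps^\alpha,\qquad
\|D_p^2\hat H_i\|\le C\eps^{\alpha-2}.
\]
We may take $\Gamma=C\eps^{\alpha-2}|p|^2$, which gives
$E(\tau)\le C(\eps^\alpha+\tau\eps^{\alpha-2})$. Now choose $\eps=\sqrt\tau$.
\end{proof}

\subsection{Using Hopf's formula}

All our examples are one-dimensional. They extend to higher dimensions by
taking a datum which depends only on $x_1$. The datum is always
\[
u_0(x)=\dist(x,\Z).
\]
We shall choose $T$ so small that, by finite speed of propagation, the value
of the solution at $0$ is the same as for the datum $|x|$ on $\R$. Likewise
its value at $1/2$ is the same as for the datum $\frac12-|x-\frac12|$.

Write $v^*$ for the Legendre transform of $v$. If $v$ is convex and Lipschitz
and $F=F(p)$ is continuous, then Hopf's formula \cite{BE} states that
\begin{equation}\label{eq-Hopf}
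S_F^tv=(v^*+tF)^*.
\end{equation}
With our convention this holds for both signs of $t$. Thus a step of the
scheme adds $tF$ to $v^*$ and then takes the convex envelope. For $v=|x|$, the
function $v^*$ is $0$ on $[-1,1]$ and $+\infty$ elsewhere.

\begin{proof}[Proof of Theorem~\ref{thm-lower}(i) and
Proposition~\ref{prop-overshoot}]
Take $H_i=\mu_i|p|^2/2$, where $|\mu_i|\le1$ and $\mu=\sum\mu_i\ge0$. Choose
$T$ with $T\sum_j|a_j|\le1/4$, and let $\tau=T/n$. Put
\[
c(s)=\sum_i\mu_ic_i(s),\qquad Y(t)=\tau c(t/\tau),\qquad
Y_-(t)=\min_{[0,t]}Y,\qquad Y_+(t)=\max_{[0,t]}Y.
\]
We claim that for the datum $|x|$ the Legendre transform of $u^\tau(t,\cdot)$
on $[-1,1]$ is
\[
\tfrac12\bigl(Y(t)-Y_-(t)\bigr)p^2+\tfrac12Y_-(t).
\]
Indeed, each step adds a multiple of $p^2$. If the coefficient of $p^2$ becomes
negative, the convex envelope is the constant equal to the common value
$Y(t)/2$ at $p=\pm1$, and in this case $Y_-(t)=Y(t)$. The claim follows by
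induction on the steps. Applying it also to $-u^\tau$ near $1/2$, we obtain
\[
u^\tau(T,0)=-\tfrac12Y_-(T),\qquad
u^\tau(T,\tfrac12)=\tfrac12-\tfrac12Y_+(T).
\]
The corresponding values of the exact solution are $0$ and
$\frac12-\frac12\mu T$. Since $c(s+1)=c(s)+\mu$, we conclude that
\begin{equation}\label{eq-exit}
E(\tau)\ge\frac\tau2\,\max_{0\le s\le1}\dist\bigl(c(s),[0,\mu]\bigr).
\end{equation}

For Theorem~\ref{thm-lower}(i), take $\mu_{i_1}=1$, one other $\mu_i$ equal to
$-1$, and the rest zero. Then $\mu=0$ and $c(1/m)=a_1\ne0$.

For Proposition~\ref{prop-overshoot}, take $\mu_i=1$ for a clock $c_i$ which
leaves $[0,1]$, and the rest zero. Then all summands are convex and
$H=|p|^2/2$. In both cases \eqref{eq-exit} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}(ii)]
Let $T=1/8$ and $H_1=-H_2=h(p)$, where
\[
h(p)=-\sum_{k\ge1}A_k\cos(\pi p/\eps_k),\qquad
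A_k=\frac{\eps_k^\alpha}{10k^2},\qquad\eps_k=\frac1{J_k},
\]
and the $J_k$ are even positive integers. Then $h$ is of class $C^\alpha$ and
$\|h'\|<1$. Denote by $h_{<k}$ and $h_{>k}$ the sums of the terms preceding
and following the $k$-th one. Since $\alpha<2$, we can let $J_k$ grow so fast
that
\begin{equation}\label{eq-lacunary}
\tfrac12\eps_k^2\|h_{<k}''\|+2\|h_{>k}\|\le A_k,\qquad
\log(4/\eps_k^2)\ge160k^2.
\end{equation}
Fix $k$ and write $A,\eps,J$ for $A_k,\eps_k,J_k$. Put $n=J^2/2$ and
$\tau=T/n=\eps^2/4$.

Let $f_l$ be the Legendre transform of the function obtained from $|x|$ after
$l$ steps. By \eqref{eq-Hopf}, $f_l$ is the convex envelope of
$f_{l-1}+(-1)^{l-1}\tau h$. For even $j$ with $|j|\le J$, put
$g_l(j)=f_{2l}(j\eps)$. The envelope lies below the function, so
$g_l(\pm J)\le0$. Its value at a point is also at most the average of the
values of the function at the two points at distance $\eps$. Using this twice,
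we get for $|j|<J$
\[
g_{l+1}(j)\le\tfrac14\bigl(g_l(j-2)+2g_l(j)+g_l(j+2)\bigr)+\tau\Delta_j,
\]
where, with $h_j=h(j\eps)$,
\[
\Delta_j=\tfrac14(h_{j-2}+2h_j+h_{j+2})-\tfrac12(h_{j-1}+h_{j+1}).
\]
The $k$-th term of $h$ contributes $-2A$ to $\Delta_j$. The terms $h_{<k}$ and
$h_{>k}$ contribute at most $\frac12\eps^2\|h''_{<k}\|$ and $2\|h_{>k}\|$,
respectively. By \eqref{eq-lacunary}, $\Delta_j\le-A$.

The function $\bar g_l(j)=\frac14\tau A\,(j^2-2l)$ satisfies the recursion
above with equality and with $\Delta_j$ replaced by $-A$. It is nonnegative
for $l=0$, and for $j=\pm J$ when $l\le n$. By induction, $g_l\le\bar g_l$ for
$l\le n$. Hence
\[
u^\tau(T,0)\ge-f_{2n}(0)\ge\tfrac12n\tau A=\frac{\eps^\alpha}{160k^2}
\ge\frac{\tau^{\alpha/2}}{\log(1/\tau)}.
\]
As $H=0$, the exact solution vanishes at $(T,0)$, and the proof is complete.
\end{proof}

\subsection{Using generating functions}\label{sec-gen}

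We turn to Theorem~\ref{thm-convex}, and begin by modifying the Hamiltonians
for large $|p|$. Let $g$ be a smooth convex function which vanishes on
$(-\infty,(R+2)^2]$ and has $g'=1$ on $[(R+3)^2,\infty)$. Let $\chi(p)$ be a
smooth compactly supported function equal to $1$ for $|p|\le R+3$. Replace
$H_i$ by
\[
\chi(p)H_i(x,p)+A\,g(|p|^2)+\eps|p|^2,\qquad0<\eps\le1.
\]
If $A$ is large enough, the new Hamiltonians have the following properties.
\begin{enumerate}
\item[(a)] Each $D_p^2H_i$ is positive definite, and $D_p^2H\ge\nu I$
everywhere, with $\nu>0$ independent of $\eps$.
\item[(b)] Outside a compact set, each $H_i$ equals $(A+\eps)|p|^2$ plus a
constant.
\end{enumerate}
For small $\tau$, all solutions involved in \eqref{eq-local} are
$(R+1)$-Lipschitz, so they are not affected by the modification with $\eps=0$.
Both sides of \eqref{eq-local} are continuous as $\eps\to0$, and all smallness
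conditions on $\tau$ below are uniform in $\eps$. It therefore suffices to
prove \eqref{eq-local} under assumptions (a) and (b), which we now adopt.

Rescale one cycle of the scheme to the interval $0\le s\le1$, so that its
Hamiltonian is $\tau K(s,x,p)$. Let $(X(\cdot),P(\cdot))$ be the trajectory in
$\R^d\times\R^d$ which passes through $(y,p)$ at time $s$. For $s<s'$ put
\[
X^{s,s'}(y,p)=X(s'),\qquad
\cA^{s,s'}(y,p)=\int_s^{s'}\bigl(P\cdot\dot X-\tau K\bigr)\,d\sigma.
\]
Let $s_-$ be the time at which the first negative step begins, and $s_+$ the
time at which the last one ends. If there are no negative steps, put $s_-=1$
and $s_+=0$. Call a pair $(s,s')$ \emph{good} if either $s=0$ and
$s'\ge s_-$, or $s\le s_+$ and $s'=1$. The clocks do not decrease during
positive steps. So Definition~\ref{def-confined} yields $\gamma>0$ such that
\begin{equation}\label{eq-gamma}
c_i(s')-c_i(s)\ge\gamma\qquad\text{for all $i$ and all good pairs $(s,s')$}.
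\end{equation}

By (b), the second derivatives of the $H_i$ are bounded, so the differential
of the flow is $I+O(\tau)$. Along a trajectory we have $P-p=O(\tau)$. We also
have $X-y=O(\tau)$ for $p$ in a bounded set, while for large $|p|$ the matrix
$D_p^2H_i$ is constant. Integrating the variational equation, we obtain,
uniformly in $(y,p)$,
\[
D_pX^{s,s'}(y,p)=\tau\sum_i\bigl(c_i(s')-c_i(s)\bigr)D_p^2H_i(y,p)+O(\tau^2).
\]
For a good pair and small $\tau$, it follows from (a) and \eqref{eq-gamma}
that the symmetric part of this matrix is at least $\frac12\gamma\nu\tau I$.
Hence $p\mapsto X^{s,s'}(y,p)$ is a diffeomorphism of $\R^d$. We may thus
define the generating function $h^{s,s'}$ by
\[
h^{s,s'}\bigl(y,X^{s,s'}(y,p)\bigr)=\cA^{s,s'}(y,p).
\]
The first variation formula gives $D_xh^{s,s'}(y,x)=P(s')$ and
$D_yh^{s,s'}(y,x)=-p$. Consequently both functions
\begin{equation}\label{eq-classical}
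(s,x)\mapsto h^{0,s}(y,x)\quad(s\ge s_-),\qquad
(s,y)\mapsto-h^{s,1}(y,x)\quad(s\le s_+)
\end{equation}
are classical solutions of
\begin{equation}\label{eq-cycle}
U_s+\tau K(s,\cdot\,,DU)=0
\end{equation}
within each step, and are continuous in $s$. By (b), for large $|x-y|$ the
function $h^{s,s'}(y,x)$ is a positive multiple of $|x-y|^2$ plus a constant.
We write $h_\tau=h^{0,1}$; this is the generating function of $\varphi_\tau$.

\begin{prop}\label{prop-formula}
For all sufficiently small $\tau$ and every Lipschitz function $w$ on $\T^d$,
\[
\Psi_\tau w(x)=\min_{y\in\R^d}\bigl[w(y)+h_\tau(y,x)\bigr].
\]
\end{prop}

\begin{proof}
Let $U$ be the viscosity solution of \eqref{eq-cycle} with $U(0,\cdot)=w$, so
that $U(1,\cdot)=\Psi_\tau w$. On the intervals $[0,s_-]$ and $[s_+,1]$ all
steps are positive, so the Hamiltonian is strictly convex and superlinear in
$p$. There $U$ is given by the Lax--Oleinik formula \cite{CS}. The minimizing
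curves are trajectories of the Hamiltonian flow, because their momentum is
continuous at the switching times by the Weierstrass--Erdmann condition. Since
the pairs $(0,s_-)$ and $(s_+,1)$ are good, we get
\begin{align}
U(s_-,x)&=\min_y\bigl[w(y)+h^{0,s_-}(y,x)\bigr],\label{eq-head}\\
U(1,x)&=\min_y\bigl[U(s_+,y)+h^{s_+,1}(y,x)\bigr].\label{eq-tail}
\end{align}

Fix $y$. The function $U$ is a bounded subsolution, and the first function in
\eqref{eq-classical} is a classical solution which tends to $+\infty$ with
$|x|$. It follows directly from the definition of a subsolution that
\[
s\mapsto\max_x\bigl[U(s,x)-h^{0,s}(y,x)\bigr]
\]
is nonincreasing on $[s_-,1]$. By \eqref{eq-head}, its value at $s_-$ is at
most $w(y)$. Hence $U(1,x)\le w(y)+h_\tau(y,x)$ for all $x$ and $y$.

Now fix $x$. Testing the supersolution $U$ with the second function in
\eqref{eq-classical} shows in the same way that
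\[
s\mapsto\min_y\bigl[U(s,y)+h^{s,1}(y,x)\bigr]
\]
is nondecreasing on $[0,s_+]$. By \eqref{eq-tail}, its value at $s_+$ is
$U(1,x)$. Its value at $0$ is $\min_y[w(y)+h_\tau(y,x)]$. This proves the
opposite inequality.
\end{proof}

We now let $\tau$ vary. The path $\tau\mapsto\varphi_\tau$ is generated by the
Hamiltonian
\begin{equation}\label{eq-cocycle}
\cK_\tau=\sum_{j=1}^ma_j\,H_{i_j}\circ\phi_{H_{i_{j+1}}}^{-a_{j+1}\tau}
\circ\dots\circ\phi_{H_{i_m}}^{-a_m\tau}.
\end{equation}
The number $h_\tau(y,x)$ is the critical value of
$\int_0^1(P\cdot\dot X-\tau K)\,ds$ on curves with $X(0)=y$ and $X(1)=x$. So
its derivative in $\tau$ is $-\int_0^1K\,ds$, taken along the trajectory. As
$H_{i_j}$ is conserved during the $j$-th step, this says that
\begin{equation}\label{eq-htau}
\partial_\tau h_\tau(y,x)+\cK_\tau\bigl(x,D_xh_\tau(y,x)\bigr)=0.
\end{equation}

\begin{prop}\label{prop-remainder}
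For a symplectic integrator of order $N$ and all sufficiently small $\tau$,
\[
e(\tau):=\max_{D_{R+1}}|\cK_\tau-H|\le\kappa\,Q_{N+1}(R+2)\,\tau^N,
\]
where $\kappa$ depends only on the scheme.
\end{prop}

We postpone its proof to Section~\ref{sec-rem}.

\begin{proof}[Proof of Theorem~\ref{thm-convex}]
Put $V(\tau,x)=\Psi_\tau w(x)$ for $0\le\tau\le\tau_0$, with $V(0,\cdot)=w$.
This function is $(R+1)$-Lipschitz in $x$. It is also Lipschitz in $\tau$,
because each factor of $\Psi_\tau$ is Lipschitz in time on Lipschitz data and
does not expand distances.

By Proposition~\ref{prop-formula}, at every point with $\tau>0$ the function
$V$ is touched from above by a smooth function $w(y)+h_\tau(y,x)$. If a test
function touches $V$ from below at this point, or if $V$ is differentiable
there, then its derivatives agree with those of $h_\tau(y,x)$. By
\eqref{eq-htau}, we conclude that
\begin{align*}
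\partial_\tau V+H(x,DV)&\ge-e(\tau)&&\text{in the viscosity sense},\\
\partial_\tau V+H(x,DV)&\le e(\tau)&&\text{almost everywhere}.
\end{align*}
Since $H$ is convex in $p$, the second inequality holds in the viscosity sense
as well. The comparison principle now gives
\[
\|\Psi_\tau w-S_H^\tau w\|\le\int_0^\tau e(\sigma)\,d\sigma,
\]
and \eqref{eq-local} follows from Proposition~\ref{prop-remainder}.
\end{proof}

\subsection{The remainder term}\label{sec-rem}

Proposition~\ref{prop-remainder} is a local version, for $r$ summands, of the
remainder estimate in \cite[Section~2]{EPR}. We recall the argument.

\begin{proof}[Proof of Proposition~\ref{prop-remainder}]
Let $L_iF$ denote the derivative of a smooth function $F$ along the flow of
$H_i$. Up to the sign convention, $L_iF=\{F,H_i\}$. By Taylor's formula,
\[
\Bigl|F\circ\phi_{H_i}^t-\sum_{k<l}\frac{t^k}{k!}L_i^kF\Bigr|
\le\frac{|t|^l}{l!}\sup|L_i^lF|,
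\]
where the supremum is taken along the orbit segment in question.

Apply this to each term of \eqref{eq-cocycle}, one flow at a time. For the
first flow take $l=N$. A term which has already acquired the factor $\tau^k$
is expanded along the next flow with $l=N-k$. Every remainder produced in this
way is bounded by a constant depending on the scheme, times $\tau^N$, times
the supremum of an $N$-times iterated bracket of the $H_i$. For small $\tau$,
the orbit segments starting in $D_{R+1}$ stay in $D_{R+2}$. Thus, on
$D_{R+1}$,
\[
\Bigl|\cK_\tau-\sum_{k<N}\tau^kP_k\Bigr|\le\kappa\,Q_{N+1}(R+2)\,\tau^N.
\]
Here $P_k$ is the $k$-th Taylor coefficient of $\cK_\tau$ at $\tau=0$. It is a
linear combination of $k$-times iterated brackets, and $P_0=H$.

It remains to show that $P_k=0$ for $1\le k<N$. The paths $\varphi_\tau$ and
$\phi_H^\tau$ are smooth in $\tau$ and agree up to $O(\tau^{N+1})$. Their
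generating vector fields therefore agree up to $O(\tau^N)$, which means that
these $P_k$ are constant. By (b), all brackets of the $H_i$ vanish for large
$|p|$. Hence the constants are zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} M.~Bardi, L.~C.~Evans, \emph{On Hopf's formulas for solutions of
Hamilton--Jacobi equations}, Nonlinear Anal. \textbf{8} (1984), 1373--1381.

\bibitem{BT} G.~Barles, A.~Tourin, \emph{Commutation properties of semigroups
for first-order Hamilton--Jacobi equations and application to multi-time
equations}, Indiana Univ. Math. J. \textbf{50} (2001), 1523--1544.

\bibitem{CS} P.~Cannarsa, C.~Sinestrari, \emph{Semiconcave functions,
Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, 2004.

\bibitem{CL1} M.~G.~Crandall, P.-L.~Lions, \emph{Viscosity solutions of
Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. \textbf{277} (1983),
1--42.

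\bibitem{CL2} M.~G.~Crandall, P.-L.~Lions, \emph{On existence and uniqueness
of solutions of Hamilton--Jacobi equations}, Nonlinear Anal. \textbf{10}
(1986), 353--370.

\bibitem{EPR} M.~Entov, L.~Polterovich, D.~Rosen, \emph{Poisson brackets,
quasi-states and symplectic integrators}, Discrete Contin. Dyn. Syst.
\textbf{28} (2010), 1455--1468.

\bibitem{GGLS} P.~Gassiat, B.~Gess, P.-L.~Lions, P.~E.~Souganidis, \emph{Speed
of propagation for Hamilton--Jacobi equations with multiplicative rough time
dependence and convex Hamiltonians}, Probab. Theory Related Fields
\textbf{176} (2020), 421--448.

\bibitem{JKR} E.~R.~Jakobsen, K.~H.~Karlsen, N.~H.~Risebro, \emph{On the
convergence rate of operator splitting for Hamilton--Jacobi equations with
source terms}, SIAM J. Numer. Anal. \textbf{39} (2001), 499--518.

\bibitem{LPV} P.-L.~Lions, G.~Papanicolaou, S.~R.~S.~Varadhan,
\emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript,
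1987.

\bibitem{LSS} P.-L.~Lions, B.~Seeger, P.~E.~Souganidis, \emph{Interpolation
results for pathwise Hamilton--Jacobi equations}, Indiana Univ. Math. J.
\textbf{71} (2022).

\bibitem{LS} P.-L.~Lions, P.~E.~Souganidis, \emph{Fully nonlinear stochastic
partial differential equations: non-smooth equations and applications}, C. R.
Acad. Sci. Paris S\'er. I Math. \textbf{327} (1998), 735--741.

\bibitem{MW} J.~E.~Marsden, M.~West, \emph{Discrete mechanics and variational
integrators}, Acta Numer. \textbf{10} (2001), 357--514.

\bibitem{Sheng} Q.~Sheng, \emph{Solving linear partial differential equations
by exponential splitting}, IMA J. Numer. Anal. \textbf{9} (1989), 199--212.

\bibitem{So1} P.~E.~Souganidis, \emph{Max-min representations and product
formulas for the viscosity solutions of Hamilton--Jacobi equations with
applications to differential games}, Nonlinear Anal. \textbf{9} (1985),
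217--257.

\bibitem{So2} P.~E.~Souganidis, \emph{Pathwise solutions for fully nonlinear
first- and second-order partial differential equations with multiplicative
rough time dependence}, in: Singular random dynamics, Lecture Notes in Math.
\textbf{2253}, Springer, 2019.

\bibitem{Suzuki} M.~Suzuki, \emph{Fractal decomposition of exponential
operators with applications to many-body theories and Monte Carlo
simulations}, Phys. Lett. A \textbf{146} (1990), 319--323.

\bibitem{Yoshida} H.~Yoshida, \emph{Construction of higher order symplectic
integrators}, Phys. Lett. A \textbf{150} (1990), 262--268.

\end{thebibliography}

\end{document}
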